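# Bergman kernels and non-proper fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Berndtsson and Păun proved that the fibrewise $m$-Bergman kernels of a projective fibration define a positively curved metric on $mK_{X/Y}+L$. We extend this to maps with non-compact fibres, for every $m$ and every singular metric of semipositive curvature on $L$. The total space may be any weakly pseudoconvex Kähler manifold which is proper over a manifold carrying a positive line bundle. For fibres of dimension at most two, it may be any weakly pseudoconvex Kähler manifold. The main step is a sharp $L^{2/m}$ extension theorem from generic fibres, in which no first extension is assumed.*

## §0 Introduction

Our main result removes the properness assumption from [4, Theorem 0.1].

Let $p:X\to Y$ be a holomorphic map of connected complex manifolds which is a submersion at some point. We call a manifold *polarized* if it carries a line bundle with a smooth metric of strictly positive curvature. We call $p$ *admissible* if $Y$ is covered by coordinate balls $V$ such that:

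**(a)** $p^{-1}(V)$ is Kähler and weakly pseudoconvex, i.e. it has a smooth plurisubharmonic (psh) exhaustion;

**(b)** there is a holomorphic map $q$ from $p^{-1}(V)$ to a polarized manifold $Z$ such that $(p,q):p^{-1}(V)\to V\times Z$ is proper.

Proper Kähler maps are admissible, with $q$ constant. So is any map from a polarized weakly pseudoconvex manifold, with $q$ the identity. In the second case the fibres may be non-compact and have no non-constant holomorphic functions.

Let $(L,e^{-\varphi})$ be a line bundle on $X$ with a singular metric, and let $m\ge1$. For a regular value $y$ and $u\in H^0(X_y,mK_{X_y}+L)$, put
$$\|u\|_y=\int_{X_y}|u|^{2/m}e^{-\varphi/m},\qquad b(x)=\sup_{\|u\|_y\le1}\log|u(x)|^2\quad(x\in X_y).$$
Thus $b$ is the weight of the fibrewise $m$-Bergman kernel metric. A subset of $Y$ is *thin* if it lies in a countable union of locally closed complex submanifolds of positive codimension. Thin sets are pluripolar, and they are countable if $\dim Y=1$.

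**0.1 Theorem.** *Let $p$ be admissible, and let the curvature current of $(L,e^{-\varphi})$ be semipositive. There is a thin set $\Sigma\subset Y$, containing the critical values, with the following property.*

*Suppose that for some $z\notin\Sigma$ there is a non-zero $u\in H^0(X_z,mK_{X_z}+L)$ with $\|u\|_z<\infty$. Then $mK_{X/Y}+L$ has a metric with semipositive curvature current on all of $X$, whose weight equals $b$ at every point of every fibre over $Y\setminus\Sigma$.*

For projective maps this is the theorem of Berndtsson and Păun [3], [4]; see also [24]. It was extended to proper Kähler maps by Cao [6] and Zhou–Zhu [29]. For Stein families see [2], [11], [15], and for $m=1$ the statement follows from the optimal $L^2$ extension theorem of [28]. The recent theorems on invariance of plurigenera in Kähler families [21], [22], [25] treat every fibre of a smooth family, but they assume properness.

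For $m\ge2$, the proofs of positivity rest on the fixed point method of [4]. That method improves a given extension of $u$, so it needs a first one. In the proper case this comes from the coherence of direct images, and in the Stein case from Cartan's Theorem B. Neither is available here, and most of this article is devoted to the following replacement. By an *ellipsoid* we mean a complex affine image of a ball.

**0.2 Theorem.** *Let $V$ satisfy (a) and (b), and let $\varphi$ be psh. There is a thin set $\Sigma\subset V$ with the following property. Let $y\in V\setminus\Sigma$, and let $P\subset V$ be an ellipsoid with centre $y$. Then every $u\in H^0(X_y,mK_{X_y}+L)$ with $\|u\|_y<\infty$ extends to a section $U$ of $mK_{X/Y}+L$ on $p^{-1}(P)$ such that*
$$\frac1{|P|}\int_P\|U\|_t\,d\lambda(t)\le\|u\|_y.\tag{1}$$

Products show that the constant in (1) is optimal. We also obtain the next two statements.

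**0.3 Theorem.** *If $\dim X-\dim Y\le2$, then Theorem 0.1 holds under the assumption (a) alone.*

**0.4 Corollary.** *Let $X$ be polarized, with a smooth psh exhaustion $\rho$. Let $\varphi$ be psh and let $c<c'$. Then every section of $mK_X+L$ on $\{\rho<c\}$ with $\int|u|^{2/m}e^{-\varphi/m}<\infty$ is a locally uniform limit of such sections on $\{\rho<c'\}$.*

**Remarks.**

1) One would like Theorem 0.1 under (a) alone in all dimensions. For fibres of dimension at least three we can neither prove nor disprove this. The Kähler assumption cannot be dropped, since the twistor family of a K3 surface has $K_{X/Y}=p^*\mathcal O(-2)$.

2) It is not enough to exclude the critical values, even when $p$ is projective; compare [7]. Take a smooth family of quadric surfaces specializing to $\mathbb F_2$, with negative section $E$ and fibre $f$. Let $H$ be the hyperplane bundle, and let $D$ be a family of lines specializing to $E+f$. Put $m=10$ and $L=9D+16H$, with the natural metric. On $\mathbb F_2$ the bundle $10K+L=5E+f$ is effective and $e^{-\varphi/10}$ is integrable. On the other fibres this bundle has degree $-4$ on one of the rulings, so it has no positively curved metric.

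We now outline the proof of 0.2. In §A we treat polarized manifolds. Approximating $\varphi$ reduces the problem to pluricanonical forms with poles along a smooth divisor $D$. For these we use the induction of Siu [26] and Păun [23], in the logarithmic form developed in [5], [12], [16], [17].

Two difficulties are specific to non-proper maps. First, a component of $D$ may cut a fibre in several pieces, along which the form has different pole orders. We handle this by choosing the fibre generic with respect to countably many complete linear systems on the total space. Second, the logarithmic steps need bigness, which can no longer be detected by counting sections. We obtain it by inserting a fixed number of non-logarithmic steps at each stage.

In §B we descend from an admissible map to a polarized manifold and prove the statements above.

## §A. Extension on polarized manifolds

### §A.1 Conventions and $L^2$ tools

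In this part $V\subset\mathbb C^d$ is a ball, $p:X\to V$ is holomorphic, and $X$ is polarized but not necessarily connected. We write $K=K_X$. The coordinates of $V$ identify $K$ with $K_{X/V}$, and its restriction to a smooth fibre with $K_{X_y}$.

We assume that $X$ has a *tame* exhaustion $\rho$. By this we mean a continuous psh exhaustion such that $\rho\circ\tau$ is smooth for some proper surjective holomorphic map $\tau$ from a manifold onto $X$. This generality is needed in §B.1.

Put $X(c)=\{\rho<c\}$. We say that a section on $X_y$ *extends to $X(c)$* if its restriction to $X_y\cap X(c)$ does.

Our assumptions pass to $X(c)$, with the exhaustion $1/(c-\rho)$, and to closed submanifolds. They also pass to the preimage of $X(c)$ under a finite sequence of blow-ups of $X(c')$, where $c'>c$. In each case tameness follows by resolving a fibre product with $\tau$.

The critical values of a holomorphic map form a thin set. Hence, for $y$ outside a thin set, $X_y$ is smooth, is transversal to all strata of a given normal crossing divisor, and meets a given nowhere dense analytic set in a nowhere dense subset.

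The manifold $X$ is complete Kähler. Indeed, let $\omega$ be a Kähler form and assume $\rho\ge2$. Richberg's theorem gives a smooth $\rho'$ with $|\rho'-\rho|\le1$ and $\rho'dd^c\rho'\ge-\omega$. Then $3\omega+dd^c(\rho'^2)$ is complete.

So the $L^2$ estimates of [8] apply, and we may add convex increasing functions of $\rho$ to the weights. This has the usual consequences.

* *Nadel vanishing.* If $F$ has a singular metric with trivial multiplier ideal, whose curvature dominates a Kähler form, then $H^1(X,K+F)=0$.
* *Global generation.* If $A$ is positive and $F$ is any line bundle, then $F+kA$ is generated on $X(c)$ by finitely many sections for $k\gg0$.

For a fibrewise density $g$ we write $\langle g\rangle_P=|P|^{-1}\int_Pd\lambda(t)\int_{X_t}g$. We use the Ohsawa–Takegoshi theorem in the following sharp form.

**A.1.1 Theorem ([15], [6], [28]).** *Let $y$ be a regular value of $p$, let $P$ be an ellipsoid with centre $y$, and let $\phi$ be a psh weight on a line bundle $F$. Every $u\in H^0(X_y,K+F)$ with $\int_{X_y}|u|^2e^{-\phi}<\infty$ extends to a section $U$ on $p^{-1}(P)$ with*
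$$\langle|U|^2e^{-\phi}\rangle_P\le\int_{X_y}|u|^2e^{-\phi}.$$
*The same holds if, in place of our assumptions, $X$ is Kähler, $p$ is proper with connected fibres, and $P\subset V$.*

The proper case is in [6], [28]. The first case reduces to the Stein case [15] as follows. Take a section of a positive bundle whose divisor $H$ contains no component of $X(c)$ or of $X_y\cap X(c)$. Then $X(c)\setminus H$ has a continuous strictly psh exhaustion, so it is Stein. An $L^2$ section extends across $H$, and we let $c\to\infty$.

In this first case we allow $\phi\equiv-\infty$ on components of $X_y$ where $u\equiv0$, and these contribute zero to the integral. This follows by decreasing approximation of $\phi$ on the Stein manifold. Taking $P\supset V$ gives extensions to all of $X$.

The only use of tameness is the next lemma.

**A.1.2 Lemma.** *Let $D\subset X$ be a closed submanifold, possibly $X$ itself. Every interval contains a compact subinterval $I$ of positive length with the following property. The sets $D\cap X(a)$, $a\in I$, have finitely many components, and the inclusions between them induce bijections on components.*

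*Proof.* Let $\tau:T\to D$ be proper and surjective, with $\rho\circ\tau$ smooth. By Sard's theorem there is a subinterval $[a_0,a_1]$ containing no critical value of $\rho\circ\tau$. For $a$ in this subinterval, $T(a)$ has finitely many components, and each of them meets $T(a_0)$. The same is then true for the images $D\cap X(a)$.

So the inclusions are surjective on components, and the number of components does not increase with $a$. This number is constant on some subinterval $I$. ∎

### §A.2 Two consequences of the fixed point method

The first lemma is the iteration of [4], arranged so that the first extension need not have finite norm.

**A.2.1 Lemma.** *In either setting of A.1.1, let $\varphi$ be a psh weight on $L$. Let $u\in H^0(X_y,mK+L)$ satisfy $\|u\|_y<\infty$. If $u$ extends to every $X(c)$, then it has an extension to $p^{-1}(P)$ satisfying (1).*

*Proof.* We work on $X(c)\cap p^{-1}(P)$. Let $U_0$ be an extension to $X(c+1)$, let $\varphi_0$ be a smooth weight on $L$, and put $\theta=1-1/m$.

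Given an extension $U_k$, apply A.1.1 with the weight $\theta\log|U_k|^2+\varphi/m$ on $(m-1)K+L$. On components where $U_k\equiv0$ we extend by zero. We get an extension $U_{k+1}$ with
$$\big\langle|U_{k+1}|^2|U_k|^{-2\theta}e^{-\varphi/m}\big\rangle_P\le\|u\|_y.$$
Put
$$I_k=\big\langle|U_k|^{2/m}e^{-(1-\theta^k)\varphi/m-\theta^k\varphi_0/m}\big\rangle_P.$$
Then $I_0<\infty$, and Hölder's inequality gives $I_{k+1}\le\|u\|_y^{1/m}I_k^{\theta}$. Hence $\limsup I_k\le\|u\|_y$.

As $\varphi$ is locally bounded above, the $U_k$ form a normal family. By Fatou's lemma, a limit satisfies (1) on $X(c)\cap p^{-1}(P)$. A second limit, as $c\to\infty$, finishes the proof. ∎

The second lemma removes an auxiliary positive bundle, as in [23], [26].

**A.2.2 Lemma.** *Let $y$ be a regular value, let $\varphi$ be psh, and let $u\in H^0(X_y,mK+L)$ satisfy $\|u\|_y<\infty$. Let $s$ be a section of a positive line bundle $A$ which vanishes identically on no component of $X_y$. Suppose that for each $k\ge1$ the section $u^ks$ of $k(mK+L)+A$ extends to $X$. Then $u$ extends to every $X(c)$.*

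*Proof.* Let $\varphi_A$ be a smooth positively curved weight on $A$. We regard $u^ks$ as a $km$-canonical form with values in $kL+A$, and give this bundle the weight $k\varphi+\varphi_A$. The norm of $u^ks$ on $X_y\cap X(c)$ is then bounded independently of $k$.

By A.2.1 there are extensions $U_k$ with
$$\int_{X(c)}|U_k|^{2/km}e^{-\varphi/m-\varphi_A/km}\le C.$$
So the local psh functions $\frac1k\log|U_k|^2$ are locally uniformly bounded above. Let $W$ be their regularized upper limit. On the fibre we have $W\ge\log|u|^2$ outside $\{s=0\}$.

On each component of $X(c)$ on which $u$ is not identically zero, $W$ is therefore a psh weight on $mK+L$. There we apply A.1.1 with the weight $(1-1/m)W+\varphi/m$. On the other components we extend by zero. ∎

### §A.3 Forms with logarithmic poles

We call a line bundle $M$ *big* if $kM\simeq H+E$ for some $k\ge1$, some positive line bundle $H$ and some effective divisor $E$. In the next lemma $E$ is allowed to contain $S$.

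**A.3.1 Lemma.** *Let $X$ be connected, let $S\subset X$ be a smooth hypersurface (possibly empty), and let $M$ be a line bundle. Let $\mathfrak a$ be the base ideal of $H^0(X,M)$. Assume that:*

*(i) $\mathfrak a\ne0$, and its zero set contains no component of $S$;*

*(ii) $M$ is big.*

*Then for each $c$ there is a thin set outside which the following holds. Every section $\sigma$ of $(K+S+M)\otimes\mathfrak a\mathcal O_{X_y}$ on $X_y$ extends to a section of $K+S+M$ on $X(c)$.*

*Proof.* We may replace $X$ by $X(c')$ for any $c'>c$, and we do so finitely many times. Thus we may assume that $\mathfrak a$ is generated by finitely many sections $s_i$. We may also assume that $kM=H+E$, with $H$ generated by finitely many sections $h_i$.

Let $\pi:X'\to X$ be a log resolution of $\mathfrak a$, of $S+E$, and of the linear system spanned by the $s_i^k$ and the $s_Eh_i$. Write
$$k\pi^*M=G+F,$$
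where $F$ is the fixed divisor of this system and $G$ is generated by sections. Write $\mathfrak a\mathcal O_{X'}=\mathcal O(-F_{\mathfrak a})$. Then $F\le kF_{\mathfrak a}$ and $F\le\pi^*E$. By (i), the strict transform $S'$ of $S$ has no component in common with $F$.

Put $M'=\pi^*M-\lfloor F/k\rfloor$. Let $\phi_G$ be a smooth semipositive weight on $G$. Then $M'$ has the psh weight
$$\phi=\tfrac1k\phi_G+\phi_{\{F/k\}},$$
whose second term is the singular weight of the fractional part of $F/k$.

Since $G=\pi^*H+(\pi^*E-F)$, the bundle $G$ has a weight $\psi$ with analytic singularities whose curvature dominates a Kähler form. For small $\varepsilon>0$, the weight $\phi+\varepsilon(\psi-\phi_G)$ is strictly psh and has trivial multiplier ideal. Nadel vanishing then shows that the residue map
$$H^0\big(X'(c'),K_{X'}+S'+M'\big)\longrightarrow H^0\big(S'\cap X'(c'),K_{S'}+M'\big)\tag{2}$$
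is surjective, for $c'>c$ close to $c$.

Let $y$ be a regular value of $p$, and of $p\circ\pi$ on $X'$ and on all strata of the normal crossing divisor of the resolution. Then $e^{-\phi}$ is locally integrable on $X'_y$ and on $S'_y$.

As $S$ is smooth, we have $K_{X'}+S'=\pi^*(K+S)+R$ with $R$ effective and exceptional. Moreover $\pi^*\sigma$ vanishes on $F_{\mathfrak a}\ge\lfloor F/k\rfloor$. So $\sigma$ defines a section $\sigma'$ of $K_{X'}+S'+M'$ on $X'_y$.

By A.1.1 applied on $S'$, the residue of $\sigma'$ extends to $S'\cap X'(c')$. Lift this extension by (2) to a section $\sigma_1$. On the fibre, $\sigma'-\sigma_1$ has zero residue, so it is a section of $K_{X'}+M'$. By A.1.1 it extends to $X'(c)$.

Hence $\sigma'$ extends to $X'(c)$. The extension descends to $X(c)$, because $R$ is exceptional. ∎

### §A.4 Pluricanonical forms with poles on a smooth divisor

**A.4.1 Proposition.** *Let $D\subset X$ be a smooth hypersurface and let $\ell\ge1$. Let $B_0$ be an effective divisor supported on $D$, with coefficients at most $\ell-1$. Let $N$ be a line bundle generated by finitely many sections. Then for each $c$ there is a thin set $\Sigma$ such that, for $y\notin\Sigma$, every $w\in H^0(X_y,\ell K+B_0+N)$ extends to $X(c)$.*

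*Proof.* By A.1.2, choose an interval $I\subset(c,\infty)$ which works for both $X$ and $D$. We treat the finitely many components of $X(\max I)$ separately. So we may assume that $D=D_1+\dots+D_\nu$, and that $X(a)$ and all the $D_i\cap X(a)$ are connected for $a\in I$.

**Step 1. The exceptional set.** Consider the triples $(a,a',B)$, where $a<a'$ are rational numbers in the interior of $I$ and $B$ is an integral divisor with $0\le B\le B_0$. There are countably many of them. For each triple put
$$\Lambda=\ell K+B+N,\qquad M_j=jK+\lceil jB/\ell\rceil+\lceil j/\ell\rceil N+A\quad(j\ge0).$$
Here $A$ is a positive line bundle, chosen so that $M_r+iK$ is generated on $X(a')$ by finitely many sections for $0\le r<\ell$ and $0\le i\le\ell$. We have
$$M_{k\ell+r}=k\Lambda+M_r,\qquad M_{j+1}=K+S_j+M_j^+,\tag{3}$$
where $S_j$ is a reduced divisor contained in $\operatorname{Supp}B$, and $M_j^+$ is $M_j$ or $M_j+N$.

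Fix levels $a'>a_0>c_0>a_1>c_1>\dots>a$. Suppose that $(X(c_j),S_j,M_j^+)$ satisfies (i) and (ii) of A.3.1. In that case, put into $\Sigma$ the thin set which the lemma gives for the level $a_{j+1}$. Do this for all triples and all $j$, and add the critical values of $p$ and $p|_D$. The resulting set $\Sigma$ is thin, and it is defined without reference to any section on a fibre.

**Step 2. The choice of a triple.** Let $y\notin\Sigma$, and let $w$ be given. We may assume that $w$ is not identically zero on $X_y\cap X(c)$. Regard $w$ as a meromorphic section of $\ell K+N$.

For $a\in I$, let $B(a)=\sum b_iD_i$ be the smallest effective divisor which bounds the poles of $w$ on $X_y\cap X(a)$. It increases with $a$ and takes finitely many values. So there are rational $a<a'$ in the interior of $I$ with $B(a)=B(a')=:B$. We use this triple.

Now $w$ is a holomorphic section of $\Lambda$ on $X_y\cap X(a')$. By the minimality of $B$,
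$$\text{each }D_i\subset\operatorname{Supp}B\text{ contains a point of }X_y\cap X(a)\text{ at which }w\ne0.\tag{4}$$
The section $w$ may still vanish on other components of $D_i\cap X_y$.

Write $j=k\ell+r$ with $0\le r<\ell$. We prove by induction:

$(E_j)$ *For every $s\in H^0(X(a'),M_r)$, the section $w^ks$ of $M_j$ extends from the fibre to $X(a_j)$.*

This is trivial for $j<\ell$. Assume $(E_j)$. We check the hypotheses of A.3.1 for $(X(c_j),S_j,M_j^+)$.

Let $\mathfrak a$ be the base ideal of $M_j^+$ on $X(c_j)$. Since $M_r$ and $N$ are generated by sections, $(E_j)$ gives
$$(w^k)\subset\mathfrak a\mathcal O_{X_y}.\tag{5}$$
The sets $D_i\cap X(c_j)$ are connected, so (4) and (5) give hypothesis (i).

**Step 3. Bigness.** We claim that for $0\le i\le\ell$ and $s\in H^0(X(a'),M_r+iK)$, the section $w^ks$ of $M_j+iK$ extends to $X(c')$ for some $c'>c_j$.

For $i=0$ this is $(E_j)$. Assume it for some $i<\ell$. Choose finitely many generators $s_\alpha$ of $M_r+iK$, and let $U_\alpha$ be extensions of the $w^ks_\alpha$. Then $\phi=\log\sum|U_\alpha|^2$ is a psh weight on $M_j+iK$. For a section $s$ of $M_r+(i+1)K$, the density $|w^ks|^2e^{-\phi}$ is locally bounded on the fibre. So A.1.1 extends $w^ks$, after a slight decrease of $c'$. This proves the claim.

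In particular $\Gamma=M_j+\ell K$ has a non-zero section on $X(c_j)$.

For $\mathbb Q$-line bundles on $X(c_j)$, write $F\le F'$ if a positive multiple of $F'-F$ has a non-zero section. The non-zero coefficients of $B$ are at least one, so
$$\tfrac j\ell B\le\lceil jB/\ell\rceil\le\tfrac{j+\ell}\ell B.$$
The same inequalities hold for the coefficient of $N$. Therefore
$$\Gamma\le\tfrac{j+\ell}\ell\Lambda+A,\qquad \tfrac j\ell\Lambda+A\le M_j.$$
Combining them gives
$$M_j\ge\frac j{j+\ell}\,\Gamma+\frac\ell{j+\ell}\,A.$$
So $M_j$ and $M_j^+$ are big on $X(c_j)$, which is hypothesis (ii).

**Step 4. Conclusion.** By the definition of $\Sigma$, the conclusion of A.3.1 holds at $y$. Every section occurring in $(E_{j+1})$ is divisible by $w^k$. By (3) and (5), it extends to $X(a_{j+1})$. This completes the induction.

Taking $j=k\ell$, we see that $w^ks$ extends to $X(a)$ for all $k$ and all $s\in H^0(X(a'),A)$. Give $B+N$ the weight $\log|s_B|^2+\varphi_N$, with $\varphi_N$ smooth and semipositive. The coefficients of $B$ are less than $\ell$, so $w$ has finite $L^{2/\ell}$ norm on $X_y\cap X(a)$. Lemma A.2.2, applied with a general $s$, extends $w$ to $X(c)$. ∎

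### §A.5 Arbitrary singular metrics

**A.5.1 Theorem.** *The conclusion of 0.2 holds if $X$ is polarized and has a tame exhaustion.*

*Proof.* Fix $c$. By A.2.1, it suffices to find a thin set outside which every section of finite norm extends to $X(c)$. We then take the union of these sets over all integers $c$.

We use Demailly's approximation [10]. There is a positive line bundle $(A,\varphi_A)$, generated by sections on $X(c+3)$, with the following property. For every $k\ge1$ there are finitely many sections $s_i$ of $kL+A$ with
$$k\varphi+\varphi_A\le\log\sum|s_i|^2+C_k\quad\text{on }X(c+3).\tag{6}$$
Indeed, let $A-K$ be positive enough on $X(c+4)$. For each $x\in X(c+3)$, the local Ohsawa–Takegoshi theorem and the $L^2$ estimates give a section $s$ on $X(c+4)$ with $|s(x)|^2=e^{(k\varphi+\varphi_A)(x)}$. Its $L^2$ norm is bounded independently of $x$. By the Noetherian property of coherent ideals, finitely many $L^2$ sections dominate the whole unit ball on $X(c+3)$, up to a constant.

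Fix $k$ and put $\ell=km$. Let $\mu:X'\to X(c+3)$ be a log resolution of the ideal $(s_i)$. Write $\mu^*(kL+A)=N+F$, with $N$ generated by sections and $F$ the fixed divisor. Let $B'$ be obtained from $F$ by replacing each coefficient by its minimum with $\ell-1$.

Let $y$ be generic for this resolution, let $\|u\|_y<\infty$, and let $s$ be a section of $A$. Pull back $u^ks$ as an $\ell$-canonical form and divide by $s_F$. We obtain a meromorphic section $w$ of $\ell K_{X'}+N$ on $X'_y$, with poles bounded by $F$.

By (6), locally we have
$$|w|^{2/\ell}\le C\,\mu^*\big(|u|^{2/m}e^{-\varphi/m}\big).$$
The right side is integrable, so the poles of $w$ have order less than $\ell$. Thus they are bounded by $B'$.

Next we make the support of $B'$ smooth, as in [20, Proposition 2.36]. Blow up the intersection of two components with coefficients $\beta$ and $\beta'$. Pulled back forms have a pole of order at most $\max(0,\beta+\beta'-\ell)$ on the exceptional divisor, and we give it this coefficient. It is less than $\min(\beta,\beta')$.

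After finitely many such blow-ups over $X(c+2)$, we reach a model $X''$ and a divisor $B_0$ with smooth support and coefficients at most $\ell-1$. This model does not depend on $y$ or $u$.

By A.4.1, for $y$ outside a thin set $\Sigma_k$, the section $w$ extends to $X''(c+1)$ as a section of $\ell K_{X''}+B_0+N$. Multiply the extension by $s_F$. Its remaining poles are exceptional over $X$, so it descends. Hence $u^ks$ extends to $X(c+1)$.

For $y\notin\bigcup_k\Sigma_k$, Lemma A.2.2 now extends $u$ to $X(c)$. ∎

**A.5.2 Remark.** If $\varphi$ is locally bounded, then $F=0$ and every step of the induction is an application of A.1.1. The proof then reduces to that of [23], and $\Sigma$ can be taken to be the set of critical values.

## §B. Proof of the main results

### §B.1 Descent to a polarized manifold

We integrate along the compact directions, in the spirit of the canonical bundle formula [14]. The use of flattening follows Viehweg [27], and the treatment of the direct image metric follows [18].

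*Proof of 0.2.* We may treat the components of $p^{-1}(V)$ separately. So assume that $X=p^{-1}(V)$ is connected, with a smooth psh exhaustion $\rho$. Let $\Omega(c)$ be the component of $\{\rho<c\}$ which contains a fixed point. By normal families, it suffices to prove the theorem on $\Omega(c')$ for some $c'>c$, for each large integer $c$.

**Step 1. The choice of a model.** Consider diagrams
$$\Omega(c')\xleftarrow{\ \mu\ }X'\xrightarrow{\ f\ }T,\qquad c'>c.$$
We require that $\mu$ be a proper modification, that $X'$ be a Kähler manifold, and that $T$ be a polarized manifold. We also require that $f$ be proper and surjective, with connected fibres.

Such diagrams exist: take the Stein factorization of $(p,q)$ and resolve singularities. Here we use that a manifold which is projective over a polarized (resp. Kähler) manifold is polarized (resp. Kähler) over relatively compact subsets.

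The function $\rho\circ\mu$ and the map $p\circ\mu$ are constant on the fibres of $f$, since these are compact and connected. In particular we may always decrease $c'$.

The map $p\circ\mu$ descends to a holomorphic map $g:T\to V$. The function $\rho\circ\mu$ descends to a continuous function $\rho_T$. It is psh over the regular values of $f$, hence everywhere. So $1/(c'-\rho_T)$ is a tame exhaustion of $T$.

Choose a diagram with $\dim T$ maximal. By Hironaka's flattening theorem [19], after a projective modification of the base over a relatively compact subset, the strict transform of $f$ is flat. We resolve this strict transform. Thus we may also assume that
$$\text{every divisor of }X'\text{ whose image in }T\text{ has codimension}\ge2\text{ is }\mu\text{-exceptional.}\tag{7}$$

Put $M=mK_{X'}+\mu^*L$ and $\mathcal E=f_*M$. The torsion-free sheaf $\mathcal E$ has rank at most one. Otherwise the meromorphic map $X'\dashrightarrow\mathbb P(\mathcal E)$ would have an image of dimension greater than $\dim T$. This image is projective over $T$, so Stein factorization and resolution would contradict the maximality of $\dim T$.

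**Step 2. Base change.** Frisch's theorem [13] states that a coherent sheaf on $T$ is flat over $V$ along $T_y$, for all $y$ outside a thin set. We apply it to the sheaves $R^if_*M$.

Let $y$ be outside these thin sets, and a regular value of $p$, $p\circ\mu$ and $g$. The functions $t_1-y_1,\dots,t_d-y_d$ form a regular sequence on $M$ and on each $R^if_*M$. The long exact sequences, applied to one function at a time, give
$$f_*(M|_{X'_y})=\mathcal E|_{T_y}.\tag{8}$$

If $\mathcal E=0$, there are no non-zero sections on such fibres, and we are done. Otherwise define a line bundle $L'$ by $\mathcal E^{**}=mK_T+L'$. By (8), each section $u$ on $X_y$ determines a holomorphic section $u'$ of $mK_T+L'$ on $T_y$.

**Step 3. A psh weight on $L'$.** Let $T^\circ$ be the dense Zariski open set over which $f$ is smooth and $\mathcal E$ is locally free and commutes with base change. For $z\in T^\circ$ we have $L'_z=H^0(G_z,mK_{G_z}+\mu^*L)$, where $G_z=f^{-1}(z)$. For a local frame $e$ of $L'$, define
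$$e^{-\varphi'(z)/m}=\int_{G_z}|e(z)|^{2/m}e^{-\varphi\circ\mu/m}.$$
By Fatou's lemma, $\varphi'$ is upper semicontinuous on $T^\circ$.

Let $z\in T^\circ$ satisfy $\varphi'(z)>-\infty$. Let $Q$ be an ellipsoid with centre $z$, contained in a coordinate ball of $T$; it need not lie in $T^\circ$. By Cartan's Theorem B, the section $e(z)$ extends over that ball. The proper case of A.2.1 then gives a section of $\mathcal E$ on $Q$, represented by a holomorphic function $h$, with
$$|h(z)|^2=e^{\varphi'(z)},\qquad\frac1{|Q|}\int_Q|h|^{2/m}e^{-\varphi'/m}\,d\lambda\le1.\tag{9}$$

Jensen's inequality and the subharmonicity of $\log|h|$ show that $\varphi'(z)$ is at most the mean of $\varphi'$ over $Q$. This holds for all small ellipsoids, so $\varphi'$ is psh on $T^\circ$ or identically $-\infty$.

Now let $z$ approach a point of $T\setminus T^\circ$, and take for $Q$ balls of a fixed radius. They contain a fixed neighbourhood $Q_0$ of that point. By (9), the corresponding sections of $M$ form a bounded set in $H^0(f^{-1}Q_0,M)$.

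The natural map from this space to $\mathcal O(Q_0)$ is continuous, by the closed graph theorem. So the values $h(z)$ are bounded. Hence $\varphi'$ is locally bounded above, and it extends to a psh weight on $T$ unless it is identically $-\infty$.

**Step 4. Conclusion.** After enlarging the thin set, we may assume that $f^{-1}(T\setminus T^\circ)$ and the exceptional set of $\mu$ meet $X'_y$ in nowhere dense subsets. By Fubini's theorem, $\|u'\|_y$ equals the norm of $u$ on $X_y\cap\Omega(c')$.

If $\varphi'\equiv-\infty$, this forces $u=0$ there. Otherwise, for $y$ outside a further thin set, A.5.1 gives an extension $U'$ of $u'$ to $g^{-1}(P)$ which satisfies (1).

We have $\mathcal E=\mathcal E^{**}$ outside a set of codimension at least two in $T$. So by (7), $U'$ defines a section $U$ of $mK_X+L$ outside a set of codimension at least two in $\Omega(c')\cap p^{-1}(P)$. It extends across that set by Hartogs' theorem. It restricts to $u$, and it satisfies (1) by Fubini's theorem. ∎

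### §B.2 Positivity of the $m$-Bergman kernel metric

Let $X^\circ$ be the connected open set where $p$ is a submersion. We define $b$ on all of $X^\circ$, using sections on $X_y\cap X^\circ$. The following properties hold for any $p$.

First, $b$ is upper semicontinuous on $X^\circ$. Indeed, if $y_j\to y$, sections of norm at most one on the fibres over $y_j$ form a normal family in product charts. Any limit has norm at most one, by Fatou's lemma and the upper semicontinuity of $\varphi$. It follows that $b$ is psh or identically $-\infty$ on each component of each fibre.

Second, over the regular values, $b$ is bounded above near every point of $X$. This is the argument of [4]: apply A.2.1 in a coordinate ball of $X$, where Theorem B supplies a first extension, and use the mean value inequality.

*Proof of 0.1.* We follow the method of Guan and Zhou [15]. Let $\Sigma$ be the union of the thin sets given by 0.2 for a countable cover of $Y$.

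Work in a product chart of $X^\circ$. Let $x$ be a point with $y=p(x)\notin\Sigma$. Let $\gamma$ be an affine section of $p$ through $x$, and let $P$ be a small ellipsoid with centre $y$.

Take $u$ with $\|u\|_y=1$ and $u(x)\ne0$, and let $U$ be as in 0.2. For almost every $t$ we have
$$b(\gamma(t))\ge\log|U(\gamma(t))|^2-m\log\|U\|_t.$$
We average over $P$, use (1) and Jensen's inequality, and take the supremum over $u$. This gives
$$b(x)\le\frac1{|P|}\int_Pb(\gamma(t))\,d\lambda(t).\tag{10}$$
As $b$ is psh on fibres, $b(x)$ is also at most the mean of $b$ over any product of balls centred at $x$ in the chart.

It follows that the set of points near which $b$ is integrable is both open and closed in $X^\circ$. It is non-empty by hypothesis, so $b\in L^1_{\rm loc}(X^\circ)$.

Since (10) holds for almost every $x$, the convolutions of $b$ with smooth kernels satisfy it everywhere. Letting $P$ collapse to a disc shows that they are subharmonic on non-vertical complex lines. By continuity they are psh. So $b$ agrees almost everywhere with a psh function $\tilde b$.

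Upper semicontinuity gives $\tilde b\le b$ everywhere. The mean value inequality over products of balls gives $b\le\tilde b$ over $Y\setminus\Sigma$. Finally, $\tilde b$ is locally bounded above near the analytic set $X\setminus X^\circ$. It therefore extends to a psh weight on $mK_{X/Y}+L$ over $X$. ∎

### §B.3 Fibres of dimension at most two

**B.3.1 Lemma.** *Let $F$ be a closed submanifold of dimension at most two in a Kähler manifold $(X,\omega)$. Suppose that $F$ has no compact component. Then every compact subset of $F$ has a polarized neighbourhood in $X$.*

*Proof.* An $n$-dimensional manifold without compact components is strongly $n$-complete. A strongly $n$-complete subvariety has strongly $n$-complete neighbourhoods. Both facts are proved in [9].

So the compact set has a strongly $2$-complete neighbourhood $\mathcal U$. Passing to a regular sublevel set of its exhaustion, we may assume that $\mathcal U$ has finite topological type.

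By the Andreotti–Grauert theorem [1], $H^2(\mathcal U,\mathcal O)=0$. So every integral class on $\mathcal U$ is the Chern class of a line bundle, and
$$\omega=\sum a_i\theta_i+d\eta.$$
Here the $a_i$ are real, the $\theta_i$ are curvature forms of Hermitian line bundles, and $\eta$ is a real $1$-form.

Comparing types gives $\bar\partial\eta^{0,1}=0$. Hence $d\eta$ is the curvature form of a holomorphic structure on the trivial Hermitian bundle. For rational $a_i'$ close to $a_i$, a multiple of $\sum a_i'\theta_i+d\eta$ is a curvature form which is positive near the compact set. ∎

*Proof of 0.3.* We may assume that $X=p^{-1}(V)$, with a smooth psh exhaustion $\rho$. Let $b_c$ be the fibrewise Bergman weight of $X(c)$. Let $\Sigma_c$ be the image of the critical points of $p$ in $\{\rho\le c\}$. It is compact and thin.

Let $y\notin\Sigma_c$. For $c'>c$ close to $c$, the map $p$ is a submersion along $X_y\cap X(c')$. Each compact component of this fibre has a neighbourhood on which $p$ is proper with connected fibres. Lemma B.3.1 applies to the union of the other components.

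So for a small ball $V'$ around $y$, each component of $X(c)\cap p^{-1}(V')$ is either polarized or proper over an open subset of $V'$. For the second case we use that $\rho$ is constant on compact connected fibres. In both cases Theorem 0.1 applies.

Hence, outside the preimage of a thin set, $b_c$ agrees with a function $\tilde b_c$ on $X(c)\setminus p^{-1}(\Sigma_c)$ which is locally psh or identically $-\infty$. By §B.2, $\tilde b_c$ is bounded above near every point of $X(c)$. So it extends across the closed pluripolar set $p^{-1}(\Sigma_c)$.

Let $c\to\infty$ through the integers. By normal families, $b_c$ decreases to $b$ on every smooth fibre. So the decreasing limit of the $\tilde b_c$ agrees with $b$ outside the preimage of a thin set. These limits glue over $Y$. The result is not identically $-\infty$ by hypothesis, and it is the required psh weight. ∎

### §B.4 Approximation

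*Proof of 0.4.* Assume $\rho\ge0$, and consider
$$\mathcal X=\{(x,t)\in X\times\mathbb C:\rho(x)<\operatorname{Re}t\}\longrightarrow\mathbb C.$$
This manifold is polarized, and $|t|^2-\log(\operatorname{Re}t-\rho)$ is a smooth psh exhaustion. The fibre over $t$ is $X(\operatorname{Re}t)$.

Apply 0.2 over a large disc. The exceptional set is countable, so it misses some point $y$ near $c$ with $\operatorname{Re}y=c$. A given section $u$ of finite norm on $X(c)$ then has an extension $U$ over a disc $P$ which meets $\{\operatorname{Re}t>c'\}$.

Let $\xi$ be a continuous linear form on $H^0(X(c),mK_X+L)$ which annihilates all sections of finite norm on $X(c')$. It is represented by a measure with compact support in some $X(c-\varepsilon)$.

The function $t\mapsto\xi(U(\cdot,t))$ is holomorphic on $P\cap\{\operatorname{Re}t>c-\varepsilon\}$. By (1), it vanishes for almost every $t$ with $\operatorname{Re}t>c'$. So it vanishes identically, and $\xi(u)=0$. The Hahn–Banach theorem finishes the proof. ∎
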